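# Extremes of Lévy-driven spatial random fields beyond convolution equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a moving average of a Lévy basis on $\mathbb R^d$ whose Lévy measure has an exponential right tail. Convolution equivalence is not assumed, so a high value of the field need not come from a single jump. First, for kernels with a power-type peak, we find the exact tail asymptotics of the supremum over a fixed set. One formula covers any number of cooperating jumps. It gives a necessary and sufficient condition for the one-big-jump asymptotics and identifies two further phases. Secondly, for general bounded kernels, we prove that the supremum over any van Hove sequence of sets has a Gumbel limit.

## 1. Introduction

The subject of this paper is the supremum of the random field
$$X_v=\int_{\mathbb R^d}f(v-s)\,\Lambda(ds),\qquad v\in\mathbb R^d,\tag{1}$$
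where $\Lambda$ is a stationary Lévy basis with Lévy measure $\rho$, and $0\le f\le1$. Such fields are standard non-Gaussian models in spatial statistics [6, 26] and brain imaging [14].

Their extremes are well understood when one large jump of $\Lambda$ is responsible for them. Rønn-Nielsen and Stehr treat regularly varying Lévy measures in [18], subexponential ones in the Gumbel domain in [25], and convolution equivalent ones in [24]. In the last case, with index $\beta>0$ and $\bar\rho(u)=\rho((u,\infty))$, Rønn-Nielsen and Jensen [17] proved that
$$\mathbb P\Big(\sup_{v\in B}X_v>u\Big)\sim|B|\,\mathbb Ee^{\beta X_0}\,\bar\rho(u).\tag{2}$$

Here we drop convolution equivalence and keep only the exponential decay
$$\bar\rho(x+t)/\bar\rho(x)\to e^{-\beta t}\qquad\text{as }x\to\infty.\tag{3}$$
This admits the gamma and variance gamma bases and shot noise with exponential marks, none of which is convolution equivalent. A high peak may now be built by one jump, by a few, or by a diverging number of them.

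In the first part of the paper $B$ is fixed. We show that the supremum inherits (3), whatever the shape of the kernel. Suppose further that $\rho$ has a density satisfying (3), and that $1-f$ vanishes to order $\kappa$ at the peak of $f$. We then prove that
$$\mathbb P\Big(\sup_{v\in B}X_v>u\Big)\sim|B|\,\mathbb E\big[\mathcal P(\mathbf y);X_0>u\big].\tag{4}$$
Here $\mathbf y$ lists the jumps of the single infinitely divisible variable $\beta X_0$, and $\mathcal P$ is an explicit function depending only on the shape of the peak. It follows that (2) holds if and only if $x^{-d/\kappa}\bar\rho(x)$, rather than $\bar\rho(x)$, is a convolution equivalent tail. For Lévy densities of order $x^{a-1}e^{-\beta x}$ there is a phase transition at $a=d/\kappa$. Below it one jump makes the peak. At it the jumps share the height according to a Poisson–Dirichlet law. Above it many jumps cooperate, and a Fisher information determines the constant.

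Earlier work on exponential tails assumes convolution equivalence, as in [7, 13, 17], or concerns other models. Lévy processes are treated in [1]. Discrete-time moving averages are treated in [19], and there only the finitely many innovations attached to the largest coefficient can cooperate. For Poisson fields, approximations by exponential tilting are developed in [8, 15]. The three regimes of a conditioned compound Poisson sum are familiar from random combinatorial structures [3, 12]; what (4) supplies is their link to the supremum. The form of $\mathcal P$, an expected ratio of a supremum to an integral, goes back to Siegmund and Yakir [22] and Dieker and Yakir [10]. Our proof starts from Aldous' harmonic mean formula [2] and controls thin excursions by a Sobolev inequality.

In the second part the index sets $C_n$ grow. We prove that $\sup_{v\in C_n}X_v$, after centering, converges to a Gumbel law. This was known for convolution equivalent Lévy measures [13, 24]. We need no density, no condition on the shape of the kernel, and no rate for its decay.

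Section 2 contains the assumptions and the main results. Section 3 collects facts about exponential tails, and Section 4 treats path properties and the tail for a general kernel. Section 5 describes the field near a high peak. The exact asymptotics are proved in Section 6 and the Gumbel limit in Section 7.

## 2. Definitions and main results

We write $|\cdot|$ for the Euclidean norm and for volume, $B(r)$ for the centered ball of radius $r$, and $Q=[0,1]^d$. Also $\mathbb E[V;A]=\mathbb E[V\mathbf 1_A]$. The positive constants $c,C$ may change from line to line.

The basis $\Lambda$ is independently scattered, and $\Lambda(A)$ is distributed as a fixed Lévy process at time $|A|$. A Gaussian part, negative jumps and infinite variation are allowed. The jumps $(s_i,x_i)$ of $\Lambda$ form a Poisson process with intensity $ds\,\rho(dx)$. The integral (1) is that of [16].

Put $M(B)=\sup_{v\in B}X_v$. Suprema are taken over a countable dense subset, as for a separable version. Our fields are continuous in probability, so the choice of subset does not matter.

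A measurable, eventually positive function $h$ belongs to $\mathcal L(\beta)$ if $h(x+t)/h(x)\to e^{-\beta t}$ for all $t$. A distribution $G$ belongs to the convolution equivalent class $\mathcal S(\beta)$ if $\bar G\in\mathcal L(\beta)$, $\hat G=\int e^{\beta y}G(dy)<\infty$ and $\overline{G*G}\sim2\hat G\,\bar G$. Throughout, $0<\beta<\infty$.

**Assumption 1.** The tail $\bar\rho$ belongs to $\mathcal L(\beta)$. The kernel $f:\mathbb R^d\to[0,1]$ is $\Lambda$-integrable, has essential supremum $1$, and tends to $0$ at infinity. The variables
$$\Delta_r=\sup_{v\in Q}\Big|\int_{|s|>r}f(v-s)\,\Lambda(ds)\Big|,\qquad r\ge0,$$
are almost surely finite and tend to $0$ in probability as $r\to\infty$.

**Example 1.** The condition on $\Delta_r$ holds if $f$ has compact support and $\Lambda$ has finite variation, so indicator kernels are included. It also holds whenever $X$ has continuous paths, by symmetrization and the Itô–Nisio theorem. The kernel need not be Lebesgue integrable, so long memory is allowed.

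**Theorem 1.** *Under Assumption 1, the function $u\mapsto\mathbb P(M(B)>u)$ belongs to $\mathcal L(\beta)$ for every bounded non-empty $B\subseteq\mathbb R^d$.*

Exact asymptotics require a description of the peak of $f$.

**Assumption 2.**

(i) On some half-line $(x_0,\infty)$, the measure $\rho$ has a density $q\in\mathcal L(\beta)$.

(ii) The kernel $f:\mathbb R^d\to[0,1]$ is continuous and integrable, and $f(s)=1$ exactly when $s=0$. For some $m>\max(d,2)$, its weak gradient lies in $L^2\cap L^m$ and $\int_{x<-1}|x|^m\rho(dx)<\infty$.

(iii) There are $\kappa>\max(0,2-d)$ and a function $\phi$, positively homogeneous of degree $\kappa$, which is positive and $C^2$ off the origin. The kernel is $C^2$ in a punctured neighborhood of the origin, and
$$\nabla^j(1-f-\phi)(s)=o(|s|^{\kappa-j})\quad\text{as }s\to0,\qquad j=0,1,2.\tag{5}$$

Lemma 4 shows that Assumption 2 implies Assumption 1.

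**Example 2.** The kernel $\exp(-|As|^\kappa)$, with $A$ invertible, is admissible for every $\kappa>0$ if $d\ge2$, and for $\kappa>1$ if $d=1$. For $d\ge2$ so are the Matérn kernels of smoothness $\nu\ne1$, with $\kappa=\min(2\nu,2)$. Flat-topped kernels, and cusps with $\kappa\le1$ in dimension one, are excluded. For these we obtain only Theorems 1 and 5.

Put $c_\phi=\int e^{-\phi(s)}ds$. Let $S_1,S_2,\dots$ be independent with density $e^{-\phi}/c_\phi$, and let
$$J=\mathbb E\,\nabla\phi(S_1)\nabla\phi(S_1)^\top.$$
This is the Fisher information of the associated location family. It is finite and positive definite.

**Definition 1.** For a finite or infinite sequence $\mathbf y$ of positive numbers with $\sum_iy_i^{2/\kappa}<\infty$, let
$$\mathcal P(\mathbf y)=\mathbb E\,\frac{\sup_te^{\xi(t)}}{\int_{\mathbb R^d}e^{\xi(t)}\,dt},\qquad\xi(t)=\sum_i\big[\phi(S_i)-\phi(S_i+y_i^{1/\kappa}t)\big].\tag{6}$$
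For the empty sequence put $\mathcal P=0$.

Section 5 shows that $\mathcal P$ is well defined and finite. The central result of the paper is the following.

**Theorem 2.** *Let Assumption 2 hold. Let $\mathbf y$ consist of those numbers $\beta x_if(-s_i)$ that exceed $1$, and put*
$$\mu(u)=\mathbb E[\mathcal P(\mathbf y);X_0>u].\tag{7}$$
*If $B$ is a finite union of convex bodies, then $\mathbb P(M(B)>u)\sim|B|\,\mu(u)$ as $u\to\infty$.*

**Theorem 3.** *Let Assumption 2 hold. Then $\mathbb Ee^{\beta X_0}<\infty$ and $\mu(u)\sim\mathbb Ee^{\beta X_0}\bar\rho(u)$ if and only if $x^{-d/\kappa}\bar\rho(x)$ is asymptotically equivalent to the tail of a distribution in $\mathcal S(\beta)$.*

**Theorem 4.** *Let Assumption 2 hold with $q(x)\sim c_0x^{a-1}e^{-\beta x}$, where $a\in\mathbb R$. Put $b=a-d/\kappa$ and $\lambda=c_0c_\phi\beta^{-a}$.*

*(i) If $b<0$, then $\mu(u)\sim\mathbb Ee^{\beta X_0}\,\bar\rho(u)$.*

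*(ii) If $b=0$, then $e^{\beta u}\mathbb P(X_0>u)$ is regularly varying with index $\lambda-1$, and*
$$\mu(u)\sim\mathbb E\mathcal P(\mathbf p)\,(\beta u)^{d/\kappa}\,\mathbb P(X_0>u),$$
*where $\mathbf p$ has the Poisson–Dirichlet distribution with parameter $\lambda$.*

*(iii) If $b>0$, then*
$$\mu(u)\sim\sqrt{\det J}\,\Big(\frac{\lambda\Gamma(b+2/\kappa)}{2\pi}\Big)^{d/2}\Big(\frac{\beta u}{\lambda\Gamma(b+1)}\Big)^{\frac d2\cdot\frac{b+2/\kappa}{b+1}}\,\mathbb P(X_0>u).$$

**Example 3.** If $\phi$ is a quadratic form, then $\phi(s)=\frac12s^\top Js$ and
$$\mathcal P(\mathbf y)=\sqrt{\det J}\,\Big(\frac1{2\pi}\sum_iy_i\Big)^{d/2}.$$
Consider shot noise with $f(s)=e^{-|s|^2/2}$ and $\rho(dx)=c_0e^{-x}dx$ on $(0,\infty)$. Its high peaks are made by many jumps if $d=1$ and by one jump if $d\ge3$. The plane is critical. There $X_0$ is gamma distributed with shape $\lambda=2\pi c_0$, and
$$\mathbb P(M(B)>u)\sim\frac{|B|\,u^\lambda e^{-u}}{2\pi\Gamma(\lambda)}.$$

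The growing index sets are only required to have negligible boundary. This includes the sequences used in [18, 24].

**Assumption 3.** The sets $C_n$ are bounded Borel sets with $|C_n|\to\infty$. For each $r>0$, the $r$-neighborhood of $\partial C_n$ has volume $o(|C_n|)$.

**Theorem 5.** *Under Assumption 1 there is a function $\mu_0\in\mathcal L(\beta)$, of the same order as $\mathbb P(M(Q)>u)$, with the following property. If $(C_n)$ satisfies Assumption 3 and $b_n\to\infty$ is chosen so that $|C_n|\mu_0(b_n)\to1$, then*
$$\mathbb P\big(M(C_n)-b_n\le x\big)\to\exp(-e^{-\beta x}),\qquad x\in\mathbb R.$$
*Under Assumption 2 one can take $\mu_0=\mu$.*

**Example 4.** For the gamma basis, $\rho(dx)=c_0x^{-1}e^{-\beta x}dx$ on $(0,\infty)$, so $a=0$. For every kernel in Assumption 2, formula (2) therefore holds with
$$\mathbb Ee^{\beta X_0}=\exp\Big(-c_0\int\log(1-f(s))\,ds\Big).$$
In Theorem 5 one can take $\beta b_n=\log|C_n|-\log\log|C_n|+\log(c_0\mathbb Ee^{\beta X_0})$.

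## 3. Results for exponential tails

Replacing $\Lambda$ by $\beta\Lambda$, we take $\beta=1$ in all proofs.

If $h\in\mathcal L(1)$, then $h\circ\log$ is regularly varying with index $-1$. By [5, Section 1.5], the defining limit is locally uniform in $t$, and $h(x)=e^{-x+o(x)}$. For each $\varepsilon\in(0,1)$ there is also an $x_0$ such that Potter's bound holds:
$$h(x+t)\le2h(x)e^{-t+\varepsilon|t|}\qquad\text{whenever }x,\ x+t\ge x_0.\tag{8}$$
The first lemma is the additive form of Breiman's lemma.

**Lemma 1.** *Let $h\in\mathcal L(1)$ be non-negative and bounded on $\mathbb R$, and let $\theta>1$. Then $h(u-y)\le Ch(u)(1+e^{\theta y})$ for all $y$ and all large $u$. Consequently, if $\Psi\ge0$ and $\mathbb E[\Psi(1+e^{\theta V})]<\infty$, then*
$$\mathbb E[\Psi h(u-V)]/h(u)\to\mathbb E[\Psi e^V].$$

*Proof.* If $u-y\ge x_0$, use (8). Otherwise $h(u-y)\le C$ and $1/h(u)\le Ce^{\theta u}\le Ce^{\theta(y+x_0)}$. The limit follows by dominated convergence. ∎

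We call a family of events *negligible* if its probability is $O(e^{-(1+c)u})$ for some $c>0$. By Hölder's inequality, a fixed variable with finite moments of all orders has expectation of the same type on such events.

**Lemma 2.** *Let $T$ and $V$ be independent. Suppose that $\mathbb Ee^{\theta_0T}<\infty$ for all $\theta_0\in(0,1)$, and that $\mathbb Ee^{\theta V}<\infty$ for some $\theta>1$. For each $\varepsilon>0$, the events $\{T+V>u,\ V>\varepsilon u\}$ and $\{T>(1+\varepsilon)u\}$ are negligible.*

*Proof.* Markov's inequality bounds the two probabilities by $Ce^{-\theta_0u-(\theta-\theta_0)\varepsilon u}$ and $Ce^{-\theta_0(1+\varepsilon)u}$. Take $\theta_0$ close to $1$. ∎

We often use Mecke's formula: for a Poisson process $N$ with intensity $\nu$ and $g\ge0$,
$$\mathbb E\sum_{z\in N}g(z,N)=\int\mathbb Eg(z,N\cup\{z\})\,\nu(dz).$$

## 4. Path properties and tail behavior

We need two facts about an almost surely bounded infinitely divisible process on a countable set. Its Lévy measure is finite outside some ball of $\ell^\infty$ [20, Section 2]. If the Lévy measure vanishes outside a ball, then the supremum norm of the process has all exponential moments [7, Lemma 2.1].

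**Lemma 3.** *Let $\bar\rho\in\mathcal L(1)$. Let $(g_t)$ be a countable, uniformly bounded family of non-negative kernels such that $\int g_t\,d\Lambda$ is almost surely bounded in $t$. Suppose that $g_t\le\gamma$ outside a bounded, possibly empty, Borel set $K$. Then, for $R\ge1$ and $0<\theta<1/\gamma$,*
$$\mathbb E\exp\Big(\theta\sup_t\Big[\int g_t\,d\Lambda-\sum_{s_i\in K,\,x_i>R}x_ig_t(s_i)\Big]\Big)<\infty.$$

*Proof.* Put $g^*=\sup_tg_t$. Choose $A>R\sup g^*$ so large that the jumps with $|x|g^*(s)>A$ have finite total intensity. Removing them from the process in square brackets leaves a process whose norm has all exponential moments.

The removed negative jumps can only lower the supremum. The removed positive jumps raise it by at most an independent compound Poisson variable with Lévy tail
$$H(z)=\int_{K^c}\bar\rho(z/g^*(s))\,ds,\qquad z\ge A.$$
For $A$ large, (8) gives $H(z)\le2H(A)e^{-(1-\varepsilon)(z-A)/\gamma}$. Take $\varepsilon$ so small that $\theta\gamma<1-\varepsilon$. ∎

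**Proof of Theorem 1.** Write $M=M(B)$ and $\bar F(u)=\mathbb P(M>u)$. Fix a point $v\in B$. One large jump in $\{s:f(v-s)>1-\varepsilon\}$ gives $\bar F(u)\ge c\bar\rho((u+C)/(1-\varepsilon))$. Hence $\bar F(u)\ge e^{-u-o(u)}$, and negligible events can be ignored.

Choose a ball $K$ such that $f(v-s)\le1/2$ for $v\in B$ and $s\notin K$. Call a jump *big* if $s_i\in K$ and $x_i>R$. Let $\Sigma_R$ be the sum of the sizes of the big jumps, and let $V$ be the supremum over $B$ of the field without them. Then $M\le\Sigma_R+V$. By Lemmas 2 and 3, outside a negligible event,
$$M>u\quad\text{implies}\quad V\le\varepsilon u\ \text{ and }\ |\Sigma_R-u|\le\varepsilon u.\tag{9}$$
Thus $\mathbb E[\Sigma_R;M>u]\sim u\bar F(u)$ for every fixed $R\ge1$.

Put $M^{s,x}=\sup_{v\in B}(X_v+xf(v-s))$. By Mecke's formula,
$$\mathbb E[\Sigma_R;M>u]=\int_K\mathbb E\int_{x>R}\mathbf 1\{M^{s,x}>u\}\,x\rho(dx)\,ds.$$
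The function $h(\tau)=\int_{x>\tau}x\rho(dx)\sim\tau\bar\rho(\tau)$ belongs to $\mathcal L(1)$.

Fix $t>0$. If the set $\{x>R:M^{s,x}>u+t\}$ is non-empty, it is a half-line $(\tau,\infty)$. Since $f\le1$, every $x>\tau-t$ satisfies $M^{s,x}>u$. Therefore
$$\mathbb E[\Sigma_R;M>u+t]\le\sup_{\tau\ge R}\frac{h(\tau)}{h(\tau-t)}\;\mathbb E[\Sigma_{R-t};M>u].$$
Letting $u\to\infty$ and then $R\to\infty$ gives $\limsup\bar F(u+t)/\bar F(u)\le e^{-t}$.

For the reverse bound fix $\delta\in(0,1)$. Call a big jump *good* if some $v\in B$ has $X_v>u$ and $f(v-s_i)\ge1-\delta$. Let $\Sigma'$ be the sum of the sizes of the good jumps. When $M>u$ and (9) applies, evaluating the field at a point with $X_v>u$ gives
$$(1-\varepsilon)u\le\Sigma_R-\delta(\Sigma_R-\Sigma').$$
So $\Sigma_R-\Sigma'\le2\varepsilon u/\delta$. Since $\varepsilon$ is arbitrary, $\mathbb E\Sigma'\sim u\bar F(u)$.

The sizes $x>R$ for which an added jump $(s,x)$ is good again form a half-line $(\tau,\infty)$, possibly empty. For $x>\tau+t/(1-\delta)$ we have $M^{s,x}>u+t$. Mecke's formula now gives
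$$\mathbb E[\Sigma_R;M>u+t]\ge\inf_{\tau\ge R}\frac{h(\tau+t/(1-\delta))}{h(\tau)}\;\mathbb E\Sigma'.$$
Let $u\to\infty$, then $R\to\infty$, and finally $\delta\to0$. ∎

**Lemma 4.** *Under Assumption 2, the field has a continuous version in $W^{1,m}_{\rm loc}$, with $\nabla X_v=\int\nabla f(v-s)\tilde\Lambda(ds)$ and $\tilde\Lambda=\Lambda-\mathbb E\Lambda$. Moreover, Assumption 1 holds.*

*Proof.* We have $\int(x^2+|x|^m)\rho(dx)<\infty$, so Rosenthal's inequality gives
$$\mathbb E\Big|\int g\,d\tilde\Lambda\Big|^m\le C(\|g\|_2^m+\|g\|_m^m).$$
Apply this to translates of $f$ and $\nabla f$. The stochastic Fubini theorem identifies the weak gradient, and Morrey's inequality gives continuity because $m>d$. The same bounds for the integrals over $|s|>r$, together with $f\in L^1$, show that $\mathbb E\Delta_r^m$ is finite and tends to $0$. Finally, $\bar\rho\sim q$ by (8). ∎

The next lemma says that a thin excursion requires a large gradient.

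**Lemma 5.** *Let $K$ be a convex body and $m>d$. Let $g\in W^{1,m}(K)$ be continuous with $\sup_Kg\ge u$. If $W=|\{v\in K:g(v)>u-1\}|<|K|$, then*
$$1\le C_KW^{m/d-1}\int_K|\nabla g|^m\,\mathbf 1\{g>u-1\}\,dv.$$

*Proof.* A ball of radius $r\le\operatorname{diam}K$ centered in $K$ meets $K$ in volume at least $cr^d$. Hence, within distance $CW^{1/d}$ of a maximum point of $g$, there is a point of $K$ where $g\le u-1$. Apply Morrey's inequality $|G(v)-G(v')|\le C|v-v'|^{1-d/m}\|\nabla G\|_{L^m(K)}$ to $G=\max(g,u-1)$ at these two points. ∎

## 5. The geometry of a peak

In Sections 5 and 6, Assumption 2 is in force. We reflect the basis, so that $X_v=\int f(v+s)\Lambda(ds)$.

Fix $B$ and put $D=2\operatorname{diam}B$. Choose $\delta_0$ so that $f$ is $C^2$ on $B(2\delta_0)\setminus\{0\}$, with $|\nabla^jf(s)|\le C|s|^{\kappa-j}$ there for $j=1,2$. Choose $\delta\in(0,1/2]$ so that $U=\{f>1-\delta\}\subseteq B(\delta_0)$. Note that $1-f(s)\ge c|s|^\kappa$ on $B(D+\delta_0)$. Also $m(\kappa-1)>-d$, by (5) and $\nabla f\in L^m$.

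Let $R\ge\max(1,\delta_0^{-\kappa})$ be a large constant. A *core jump* is a jump with $s_i\in U$ and *value* $y_i=x_if(s_i)>R$. The values form a Poisson process on $(R,\infty)$ with intensity
$$n(y)=\int_U\frac{q(y/f(s))}{f(s)}\,ds.$$
Given the values, the positions are independent, with densities proportional to this integrand.

Let $S^y$ be $y^{1/\kappa}$ times the position of a core jump of value $y$. Put
$$\phi_y(s)=y\big(1-f(y^{-1/\kappa}s)\big),\qquad a_y(s)=1/f(y^{-1/\kappa}s).$$
On $y^{1/\kappa}U$ we have $1\le a_y\le2$ and $\phi_y(s)\ge c|s|^\kappa$. There the density $p_y$ of $S^y$ is proportional to $a_y\,q(y+a_y\phi_y)/q(y)$. By (5), (8) and dominated convergence, as $y\to\infty$,
$$n(y)\sim c_\phi y^{-d/\kappa}q(y),\qquad p_y\to e^{-\phi}/c_\phi,\qquad p_y\le Ce^{-\frac34a_y\phi_y}.\tag{10}$$

When $v$ moves from $0$ to $y^{-1/\kappa}t$, the contribution of this jump to $X_v$ changes by
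$$\eta_y(t)=a_y(S^y)\big[\phi_y(S^y)-\phi_y(S^y+t)\big].$$
We allow $y=\infty$, with $a_\infty=1$, $\phi_\infty=\phi$ and $p_\infty=e^{-\phi}/c_\phi$. Put $\omega(t)=\min(|t|^2,|t|^{\kappa\wedge2})$.

**Lemma 6.** *If $R$ is large enough, the following hold for $y\in(R,\infty]$, with constants independent of $y$.*

*(i) $\mathbb E|\nabla\eta_y(t)|^m\le C(1+|t|)^C$ and $|\mathbb E\nabla\eta_y(t)|\le C|t|(1+|t|)^C$ for all $t$.*

*(ii) As $y\to\infty$ and $t,t'\to0$,*
$$\mathbb E\eta_y(t)=-\tfrac12t^\top Jt+o(|t|^2),\qquad\mathbb E\eta_y(t)\eta_y(t')=t^\top Jt'+o(|t||t'|).$$

*(iii) $\mathbb Ee^{\eta_y(t)/2}\le e^{-c\omega(t)}$ for $|t|\le Dy^{1/\kappa}$.*

*Proof.* (i) If $|t|\le\delta_0y^{1/\kappa}$, then $|\nabla\eta_y(t)|\le C|S^y+t|^{\kappa-1}$, and (10) gives the moment bound. For larger $t$ the moment is at most $C\|\nabla\phi_y\|_m^m\le Cy^C\le C(1+|t|)^C$.

The vector $\mathbb E\nabla\eta_y(0)$ is a multiple of $\int_Uq(y/f)f^{-2}\nabla f\,ds$. The integrand is the gradient of $G\circ f$, where $G$ is a Lipschitz function vanishing on $[0,1-\delta]$. Since $G\circ f$ has compact support, $\mathbb E\nabla\eta_y(0)=0$. For $y=\infty$ use $\int\nabla e^{-\phi}=0$.

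For $|t|\le1$, the derivative of $\mathbb E\nabla\eta_y(t)$ is
$$-\int p_y(s)a_y(s)\nabla^2\phi_y(s+t)\,ds.$$
The integrand is bounded by $C|s+t|^{\kappa-2}e^{-c|s|^\kappa}$. These functions are uniformly integrable because $\kappa-2>-d$. This proves the second bound for $|t|\le1$. For $|t|>1$ it follows from the first.

(ii) By the same uniform integrability, the derivative above tends to $-\mathbb E\nabla^2\phi(S_1)$. Integration by parts shows that this equals $-J$. Similarly, $\mathbb E\nabla\eta_y(t)\nabla\eta_y(t')^\top\to J$. Integrate along segments from the origin.

(iii) Since $\eta_y\le(a_y\phi_y)(S^y)$, the density $p_y$ multiplied by $1+e^{\eta_y(t)/2}$ is still at most $Ce^{-c|s|^\kappa}$. With $m'=m\wedge3>2$, it follows that
$$\mathbb E\big[|\eta_y(t)|^{m'}(1+e^{\eta_y(t)/2})\big]\le C|t|^{m'},\qquad|t|\le1.$$
Taylor's formula and (ii) give $\mathbb Ee^{\eta_y(t)/2}=1-\frac18t^\top Jt+o(|t|^2)$. This settles small $t$.

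For all $|t|\le Dy^{1/\kappa}$, (10) gives
$$\mathbb Ee^{\eta_y(t)/2}\le C\int e^{-c|s|^\kappa-c|s+t|^\kappa}ds\le Ce^{-c|t|^\kappa},$$
which settles large $t$. On the remaining compact annulus, $\mathbb Ee^{\eta_y(t)/2}$ converges uniformly to $\int\sqrt{p_\infty(s)p_\infty(s+t)}\,ds<1$. ∎

We now fix $R$ and add up the contributions of several jumps. Let $\mathcal W$ be the set of sequences $w_1\ge w_2\ge\dots\ge0$ with $\sum w_i^2\le1$. Since $w_i\le i^{-1/2}$, it is compact in the supremum norm. The finitely supported sequences with $\sum w_i^2=1$ form a dense subset $\mathcal W_0$.

For $w\in\mathcal W$ put $\sigma^2=1-\sum w_i^2$ and
$$\xi_w(t)=\sum_i\big[\phi(S_i)-\phi(S_i+w_it)\big]+\sigma\,\mathcal N^\top t-\tfrac12\sigma^2t^\top Jt,$$
where $\mathcal N$ is an independent $N(0,J)$ vector. The series converges in $L^2$, because by Lemma 6 its terms have mean and variance $O(w_i^2)$.

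**Lemma 7.** *For each $n$, let $\xi_n(t)=\sum_i\eta_{y_{n,i}}(w_{n,i}t)$ be a finite sum of independent terms, with $y_{n,i}\in(R,\infty]$ and $(w_{n,i})_i\in\mathcal W$. Then*
$$\mathbb E|\nabla\xi_n(t)|^m\le C(1+|t|)^C.\tag{11}$$
*Suppose also that $(w_{n,i})_i\to w$, and that $\sum_iw_{n,i}^2\mathbf 1\{y_{n,i}>A\}\to1$ for every $A$. Then $\xi_n$ converges in distribution, locally uniformly, to a continuous version of $\xi_w$. With $D_n=D\min_iy_{n,i}^{1/\kappa}/w_{n,i}$, we have*
$$\mathbb Ee^{\xi_n(t)/2}\le e^{-c\omega(t)}\qquad\text{for }|t|\le D_n\text{ and large }n,\tag{12}$$
$$\lim_{L\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\sup_{L<|t|\le D_n/2}\xi_n(t)>-z\Big)=0\qquad\text{for all }z>0.\tag{13}$$

*Proof.* The gradient is $\sum_iw_{n,i}(\nabla\eta_{y_{n,i}})(w_{n,i}t)$. By Lemma 6(i), its mean is at most $C(1+|t|)^C\sum_iw_{n,i}^2$ in norm. By the Marcinkiewicz–Zygmund and Minkowski inequalities, its centered part has $L^m$ norm at most $C(1+|t|)^C(\sum_iw_{n,i}^2)^{1/2}$. This proves (11). Since $\xi_n(0)=0$, Morrey's inequality gives tightness.

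If $w_i>0$, then $y_{n,i}\to\infty$, and by (10) the $i$th term converges to the $i$th term of $\xi_w$. If $w_i=0$, it tends to zero. We can therefore choose $k_n\to\infty$ so slowly that the sum of the first $k_n$ terms converges to the series in $\xi_w$, and that $\sum_{i>k_n}w_{n,i}^2\to\sigma^2$.

Among the remaining terms, those with $y_{n,i}\le A$ have a sum tending to zero in $L^2$. The weights are at most $k_n^{-1/2}$, and the $m$th moments are $O(w_{n,i}^m)$. Lemma 6(ii) and Lyapunov's theorem show that the sum of the remaining terms converges to the Gaussian part of $\xi_w$. This identifies the finite-dimensional limits.

Inequality (12) follows from Lemma 6(iii), since $\omega(rt)\ge r^2\omega(t)$ for $0\le r\le1$.

Let $K\subseteq B(D_n)$ be a unit cube at distance $\ell\ge2$ from the origin, and let $k\ge1$. Suppose that $\sup_K\xi_n>-z$. By Lemma 5, either $|K\cap\{\xi_n>-z-1\}|\ge\ell^{-k}$, or $\int_K|\nabla\xi_n|^m\ge c\ell^{k(m/d-1)}$. By (11), (12) and Markov's inequality, this has probability at most
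$$C_z\ell^ke^{-c\ell^{\kappa\wedge2}}+C\ell^{C-k(m/d-1)}.$$
For large $k$ the bound is summable over lattice cubes, which proves (13). ∎

Apply the lemma with all $y_{n,i}=\infty$ and weights in $\mathcal W_0$. It shows that each $\xi_w$ has a continuous version which tends to $-\infty$ at infinity and satisfies $\int e^{\xi_w}<\infty$. Write $\xi_w^*=\sup\xi_w$, and put
$$\mathcal H(w)=\mathbb E\Big[e^{\xi_w^*}\Big/\int e^{\xi_w(t)}dt\Big].$$
Direct integration gives $\mathcal H(1,0,0,\dots)=1/c_\phi$ and $\mathcal H(0)=(2\pi)^{-d/2}\sqrt{\det J}$. If $\mathbf y$ is in decreasing order, scaling gives
$$\mathcal P(\mathbf y)=I_{\mathbf y}^{d/2}\,\mathcal H\big((y_i^{1/\kappa}/\sqrt{I_{\mathbf y}})_i\big),\qquad I_{\mathbf y}=\sum_iy_i^{2/\kappa}.\tag{14}$$

**Lemma 8.** *The function $\mathcal H$ is finite, positive and continuous on $\mathcal W$. For every $z>0$,*
$$\mathcal H(w)=\mathbb E\,\frac{e^{\xi_w^*}\mathbf 1\{\xi_w^*<z\}}{|\{t:\xi_w(t)>\xi_w^*-z\}|}.\tag{15}$$

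*Proof.* Put $\zeta=\xi_w-\xi_w^*$. The variable $e^{\xi_w(t)}$ is the likelihood ratio for shifting each $S_i$ by $-w_it$ and $\mathcal N$ by $\sigma Jt$. For infinitely many terms this follows from Kakutani's theorem, since $\mathbb Ee^{\eta_\infty(w_it)/2}\ge e^{-Cw_i^2}$ by Jensen's inequality. The shift turns $\zeta$ into $\zeta(\cdot-t)$. Hence, for functionals $g\ge0$,
$$\mathbb E[e^{\xi_w(t)}g(\zeta)]=\mathbb Eg(\zeta(\cdot-t)).$$

Let $F\ge0$ be a shift-invariant functional of $\zeta$, and suppose that $0<\int g(\zeta(\cdot+t))\,dt<\infty$ almost surely. Insert $e^{\xi_w^*}=\int e^{\xi_w(t)}dt\big/\int e^\zeta$ on the left below, and use the last identity for each $t$. This gives
$$\mathbb E\,\frac{F\,e^{\xi_w^*}g(\zeta)}{\int g(\zeta(\cdot+t))\,dt}=\mathbb E\,\frac{F}{\int e^\zeta}.\tag{16}$$
The choice $F=1$ and $g=\mathbf 1\{\zeta(0)>-z\}$ yields (15).

Now let $w\in\mathcal W_0$, $V=|\{\zeta>-1\}|$ and $\varepsilon<1$. Use (16) with $F=\mathbf 1\{V<\varepsilon\}$ and $g=|\nabla\zeta(0)|^m\mathbf 1\{\zeta(0)>-1\}$. Lemma 5, applied to a unit cube containing a maximum point, and (11) give
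$$\mathbb E\Big[\Big(\int e^\zeta\Big)^{-1};V<\varepsilon\Big]\le C\varepsilon^{m/d-1}.$$
On $\{V\ge\varepsilon\}$ we have $(\int e^\zeta)^{-1}\le e/\varepsilon$. Thus the variables $(\int e^\zeta)^{-1}$ are uniformly integrable over $\mathcal W_0$.

If a sequence in $\mathcal W_0$ tends to $w\in\mathcal W$, these variables converge in distribution by Lemma 7, with (12) and (13) controlling large $t$. So $\mathcal H$ converges along the sequence to $\mathcal H(w)\in(0,\infty)$. Continuity follows because $\mathcal W_0$ is dense. ∎

## 6. Exact tail asymptotics

From now on $y_1\ge y_2\ge\dots$ denote the values of the core jumps. Put
$$T=\sum_iy_i,\qquad I=1+\sum_iy_i^{2/\kappa},\qquad w=(y_i^{1/\kappa}/\sqrt I)_i.$$
Write $X=Z+Y$, where $Z$ is the sum of the contributions of the core jumps. Then $Z_0=T$. The field $Y$ is continuous and is a function of the remaining noise, which is independent of the core jumps.

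By (10), $\mathbb Ee^{\theta_0T}<\infty$ for $\theta_0<1$. Every non-core jump satisfies $xf(s)\le\max(R,(1-\delta)x)$. Apply the moment criterion for submultiplicative functions [21, Theorem 25.3] to the infinitely divisible vector $(Y_0,\nabla Y_0)$. Since $f,\nabla f\in L^2\cap L^m$, it gives
$$\mathbb E\big[(1+|\nabla Y_0|^m)(1+e^{\theta Y_0})\big]<\infty,\qquad1<\theta<1/(1-\delta).\tag{17}$$

**Lemma 9.** *If $\alpha\ge0$ and $\Phi$ is positive and continuous on $\mathcal W$, then $u\mapsto\mathbb E[I^\alpha\Phi(w);T>u]$ belongs to $\mathcal L(1)$.*

*Proof.* The function is at least $c\int_u^\infty n(y)\,dy=e^{-u+o(u)}$. Let $T_A$ be the sum of the values exceeding $A\ge R$. By Lemma 2, $T>u$ implies $T_A\ge(1-\varepsilon)T$ outside a negligible event. Put $G=I^\alpha\Phi(w)/T$, and let $G^y$ be the same quantity after adding a value $y$. For every fixed $A$, Mecke's formula gives
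$$\mathbb E[I^\alpha\Phi(w);T>u]\sim\mathbb E[T_AG;T>u]=\int_A^\infty y\,n(y)\,\mathbb E[G^y;T+y>u]\,dy.$$
Replace $u,A,y$ by $u+t,A+t,y+t$. The event is unchanged, and $y\,n(y)\in\mathcal L(1)$. Moreover $G^{y+t}/G^y\to1$ as $y\to\infty$, uniformly in the other values, because $\Phi$ is uniformly continuous and bounded below. So the integral is multiplied by a factor that is arbitrarily close to $e^{-t}$ when $A$ is large. ∎

**Proof of Theorem 2.** *Step 1: a weighted conditional law.* Put $h(u)=\mathbb E[I^{d/2};X_0>u]$, and define a probability measure by
$$d\mathbb P_u=\frac{I^{d/2}\,\mathbf 1\{X_0>u-1\}}{h(u-1)}\,d\mathbb P.$$
Lemmas 1 and 9 and (17) give
$$\mathbb E[I^\alpha\Phi(w);X_0>u+t]\sim e^{-t}\,\mathbb Ee^{Y_0}\,\mathbb E[I^\alpha\Phi(w);T>u].\tag{18}$$
They also show that, for large $u$ and every function $\Psi\ge0$ of the remaining noise,
$$\mathbb E_u\Psi\le C\,\mathbb E[\Psi(1+e^{\theta Y_0})].\tag{19}$$

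As $\mathcal W$ is compact, it suffices to consider sequences $u\to\infty$ along which the $\mathbb P_u$-law of $w$ converges to that of some $w_\infty$. By (18), $(w,X_0-u)$ then converges to $(w_\infty,\mathcal E)$, where $\mathcal E+1$ is standard exponential and independent of $w_\infty$.

By (19), $Y$ is tight under $\mathbb P_u$ as a continuous function on $B(D)$. Since $I\ge T^{1\wedge(2/\kappa)}$, it follows that $I\to\infty$ in probability. By Mecke's formula, the $\mathbb P_u$-expected number of values $y_i\le A$ is at most $C_Ah(u-1-A)/h(u-1)$, which is bounded. Hence $\sum_iw_i^2\mathbf 1\{y_i>A\}\to1$ in probability.

*Step 2: the local limit.* The density of $\mathbb P_u$ depends only on the values and the remaining noise. Given these, the core positions therefore keep their laws from Section 5. We have
$$X_{t/\sqrt I}-u=(X_0-u)+\sum_i\eta_{y_i}(w_it)+(Y_{t/\sqrt I}-Y_0).$$
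Apply Lemma 7 conditionally, using Skorokhod's representation; here $D_n=D\sqrt I$. The left side converges locally uniformly in distribution to $\mathcal E+\xi$, where $\xi=\xi_{w_\infty}$ is independent of $\mathcal E$. By (13) and the tightness of $Y$, with probability arbitrarily close to one it stays below $-1$ on $L<|t|\le D\sqrt I/2$ when $L$ is large.

For $v\in B$ put
$$\Xi_{u,v}=\frac{\mathbf 1\{M(B-v)>u\}}{I^{d/2}\,|\{v'\in B-v:X_{v'}>u-1\}|}.$$
Since $\mathcal E$ has a density, almost surely $\mathcal E+\xi^*\ne0$ and $|\{\mathcal E+\xi=-1\}|=0$. Thus, for $v$ in the interior of $B$, the variable $\Xi_{u,v}$ converges in $\mathbb P_u$-distribution to
$$\Xi=\frac{\mathbf 1\{\mathcal E+\xi^*>0\}}{|\{\mathcal E+\xi>-1\}|}.$$
Integrate over $\mathcal E$ with the substitution $z=\mathcal E+\xi^*+1$. By (15),
$$\mathbb E\,\Xi=\int_1^\infty e^{-z}\,\mathbb E\,\frac{e^{\xi^*}\mathbf 1\{\xi^*<z\}}{|\{\xi>\xi^*-z\}|}\,dz=e^{-1}\,\mathbb E\mathcal H(w_\infty).$$

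*Step 3: the lower bound.* Let $W=|\{v\in B:X_v>u-1\}|$. It is positive on $\{M(B)>u\}$. By stationarity,
$$\mathbb P(M(B)>u)=\int_B\mathbb E\Big[\frac{\mathbf 1\{M(B)>u\}}{W};X_v>u-1\Big]dv=h(u-1)\int_B\mathbb E_u\Xi_{u,v}\,dv.\tag{20}$$
Fatou's lemma gives $\liminf\mathbb P(M(B)>u)/h(u-1)\ge|B|\,\mathbb E\,\Xi$.

*Step 4: the upper bound.* Let $I^*=1+\sum x_i^{2/\kappa}$, summed over the jumps with $x_i>R$ and $s_i\in U-B$. For every $v\in B$, it dominates the analogue of $I$ built around $v$ instead of $0$. Define the event of a thin excursion,
$$E_u=\{M(B)>u,\ W(I^*)^{d/2}<\varepsilon\}.$$
For small $\varepsilon$, apply Lemma 5 to a convex body in $B$ that contains a maximum point. This gives
$$\mathbf 1_{E_u}\le C\varepsilon^{m/d-1}(I^*)^{(d-m)/2}\int_B|\nabla X_v|^m\,\mathbf 1\{X_v>u-1\}\,dv.$$
The exponent of $I^*$ is negative, so stationarity yields
$$\mathbb P(E_u)\le C\varepsilon^{m/d-1}h(u-1)\,\mathbb E_u\big[I^{-m/2}|\nabla X_0|^m\big]\le C\varepsilon^{m/d-1}h(u-1).$$
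The last step uses (11) for $\nabla Z_0/\sqrt I$, and (17) and (19) for $\nabla Y_0$.

Now repeat (20) on the complement of $E_u$. After shifting $v$ to the origin, $I^*\le CI(1+I')$, where $I'$ is the sum of $x_i^{2/\kappa}$ over non-core jumps with $x_i>R$ and $|s_i|\le D+\delta_0$. Hence
$$\mathbb P(M(B)>u,\,E_u^c)\le h(u-1)\int_B\mathbb E_u\min\big(\Xi_{u,v},\,C\varepsilon^{-1}(1+I')^{d/2}\big)\,dv.$$
By (19) and Hölder's inequality, all $\mathbb P_u$-moments of $I'$ are bounded. The integrand is therefore bounded and has upper limit at most $\mathbb E\,\Xi$.

Let $\varepsilon\to0$ and combine with Step 3 and (18). We obtain
$$\mathbb P(M(B)>u)\sim|B|\,h(u)\,\mathbb E\mathcal H(w_\infty)\sim|B|\,\mathbb E[I^{d/2}\mathcal H(w);X_0>u].$$

*Step 5: the non-core values.* The sequence $\mathbf y$ in (7) consists of the core values and of the non-core numbers $x_if(s_i)>1$. Let $I''$ be the sum of the $(2/\kappa)$th powers of the latter. All its $\mathbb P_u$-moments are bounded, by (19). By (14) and Lemma 8, the ratio $\mathcal P(\mathbf y)/(I^{d/2}\mathcal H(w))$ tends to $1$ in $\mathbb P_u$-probability and is at most $C(1+I'')^{d/2}$. Since $\mathbb P_u(X_0>u)\to e^{-1}$, the last expectation in Step 4 is asymptotically equivalent to $\mu(u)$. ∎

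The proof and (18) also give
$$\mu(u)\sim\mathbb Ee^{Y_0}\,\mathbb E[I^{d/2}\mathcal H(w);T>u]\sim\mathbb P(X_0>u)\,\mathbb E[I^{d/2}\mathcal H(w)\mid T>u].\tag{21}$$
So Theorems 3 and 4 are statements about the compound Poisson variable $T$.

**Proof of Theorem 3.** Let $G$ be the distribution with density proportional to $n$. By (10), $\bar G(u)\sim cu^{-d/\kappa}\bar\rho(u)$. The class $\mathcal S(1)$ is closed under asymptotically proportional tails [9], so the condition in the theorem says that $G\in\mathcal S(1)$. Both sides of the equivalence include $\hat G<\infty$, which we now assume.

Split $\mathbb E[I^{d/2}\mathcal H(w);T>u]$ according to the number $N_A$ of values exceeding $A$. The part with $N_A=0$ is negligible. If one value $y\to\infty$ is added to a fixed configuration, then $I^{d/2}\mathcal H(w)\sim y^{d/\kappa}/c_\phi$. Also $y^{d/\kappa}n(y)/c_\phi\sim q(y)$. By Mecke's formula, with domination from Lemma 1, the part with $N_A=1$ is therefore asymptotically equivalent to $\mathbb E[e^T;N_A=0]\,\bar\rho(u)$.

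The constant here increases to $\mathbb Ee^T$ as $A\to\infty$. By (21), the relation $\mu\sim\mathbb Ee^{X_0}\bar\rho$ is thus equivalent to
$$\lim_{A\to\infty}\limsup_{u\to\infty}\frac{\mathbb E[I^{d/2};T>u,\ N_A\ge2]}{u^{d/\kappa}\bar G(u)}=0.\tag{22}$$

Given that there are $k$ core jumps, Lemma 1 shows that $\{T>u,N_A\ge2\}$ has probability
$$\overline{G^{*k}}(u)-k\Big(\int_{y\le A}e^yG(dy)\Big)^{k-1}\bar G(u)+o(\bar G(u)).\tag{23}$$
For $k=2$ we have $I^{d/2}\ge(u/2)^{d/\kappa}$ on this event. So (22) implies $\overline{G*G}\sim2\hat G\bar G$.

Conversely, let $G\in\mathcal S(1)$. Then $\overline{G^{*k}}\sim k\hat G^{k-1}\bar G$ and $\overline{G^{*k}}\le C^k\bar G$ for all $k$; see [11]. The event $T>2u$ is negligible, and on its complement $I^{d/2}\le C(k+1)^{d/2}u^{d/\kappa}$. Summing (23) against the Poisson weights, dominated convergence gives (22). ∎

**Proof of Theorem 4.** By (10), $n(y)\sim\lambda y^{b-1}e^{-y}$.

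(i) For $b<0$, a distribution with tail proportional to $y^{b-1}e^{-y}$ belongs to $\mathcal S(1)$; see [9]. Apply Theorem 3.

(ii) Put $p(u)=e^u\mathbb P(T>u)$. By Lemma 9, $p(u+t)\sim p(u)$ and $\mathbb E[T;T>u]\sim u\mathbb P(T>u)$. Mecke's formula gives
$$u\,p(u)\sim\int_R^\infty ye^yn(y)\,p(u-y)\,dy.$$
Bounded $y$ contribute only $O(p(u))$, and $ye^yn(y)\to\lambda$. Hence $u\,p(u)\sim\lambda\int_{-\infty}^up$. By Karamata's theorem, $p$ is regularly varying with index $\lambda-1$. By (18), so is $e^u\mathbb P(X_0>u)$.

Let $\alpha_1,\dots,\alpha_k>0$ and $g_j(y)=y^{\alpha_j}e^yn(y)\sim\lambda y^{\alpha_j-1}$. Mecke's formula and the beta integral for convolutions of regularly varying functions give
$$\mathbb E\Big[\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_j\Big(\frac{y_{i_j}}u\Big)^{\alpha_j}\Bigm|T>u\Big]=\frac{(g_1*\dots*g_k*p)(u)}{u^{\sum\alpha_j}p(u)}\to\frac{\lambda^k\Gamma(\lambda)\prod_j\Gamma(\alpha_j)}{\Gamma(\lambda+\sum_j\alpha_j)}.$$
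The limits are the corresponding moments of $\mathbf p$, and those with integer exponents determine its law [3]. Since $T/u\to1$, the sequence $(y_i/u)$ converges in distribution to $\mathbf p$.

The case $k=1$, $\alpha_1=1/\kappa$ shows that the tails of the series $\sum_i(y_i/u)^{2/\kappa}$ are uniformly small in probability. The general case shows that all moments of this series are bounded. Therefore $u^{-d/\kappa}I^{d/2}\mathcal H(w)$ converges in distribution to $\mathcal P(\mathbf p)$, and the expectations converge too. Use (21).

(iii) Let $\mathbb Q_z$ have density proportional to $e^{(1-z)T}$. Under $\mathbb Q_z$ the values are Poisson with intensity $n_z(y)=e^{(1-z)y}n(y)$. For $\alpha>0$, as $z\downarrow0$,
$$\int y^\alpha n_z(y)\,dy\sim\lambda\Gamma(\alpha+b)z^{-\alpha-b}.\tag{24}$$
Choose $z$ so that $T$ has mean $u$. Then $z\sim(\lambda\Gamma(b+1)/u)^{1/(b+1)}$.

The standard deviation of $T$ is of order $z^{-1-b/2}$, and its Berry–Esseen error is $O(z^{b/2})$. So for a large constant $A$,
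$$\mathbb Q_z(A/z\le u-T\le2A/z)\ge cz^{b/2}.$$
On $[A/z,2A/z+1]$ we have $y\,n_z(y)\ge cz^{-b}$. Mecke's formula then gives
$$(u+1)\,\mathbb Q_z(u<T\le u+1)\ge\int y\,n_z(y)\,\mathbb Q_z(u<T+y\le u+1)\,dy\ge c.$$
Undoing the change of measure, we get $\mathbb E[F\mid T>u]\le Cu\,\mathbb E_{\mathbb Q_z}F$ for every $F\ge0$.

Let $V_\alpha$ be $\sum_iy_i^\alpha$ divided by its $\mathbb Q_z$-mean. By (24), its $j$th cumulant is $O(z^{b(j-1)})$. Hence $\mathbb E_{\mathbb Q_z}(V_\alpha-1)^{2k}=O(z^{bk})$, which is $o(1/u)$ for large $k$. So, given $T>u$, we have $V_\alpha\to1$ in every $L^p$.

Taking $\alpha=2/\kappa$ shows that $I/(\lambda\Gamma(b+2/\kappa)z^{-b-2/\kappa})\to1$ in every $L^p$. Taking $\alpha=4/\kappa$ shows that $w_1^4\le I^{-2}\sum_iy_i^{4/\kappa}\to0$ in probability. Thus $\mathcal H(w)\to\mathcal H(0)$, and (21) gives the result. ∎

## 7. Extremal results

We return to Assumption 1 and the convention (1). For $z\in\mathbb Z^d$ put
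$$M_z=M(z+Q),\qquad M_z^r=\sup_{v\in z+Q}\int_{|s-z|\le r}f(v-s)\,\Lambda(ds).$$
Let $\bar F(u)=\mathbb P(M_0>u)$, which belongs to $\mathcal L(1)$ by Theorem 1. We first show that truncation rarely changes a high exceedance.

**Lemma 10.** *We have*
$$\lim_{r\to\infty}\limsup_{u\to\infty}\frac{\mathbb P(\{M_0>u\}\triangle\{M_0^r>u\})}{\bar F(u)}=0.$$

*Proof.* Let $V_r$ be the positive part of $\sup_{v\in Q}\int_{|s|>r}f(v-s)\Lambda(ds)$. Choose $r_0$ so that $\mathbb P(\Delta_r>1)\le1/4$ for $r\ge r_0$, and so that $f(v-s)\le1/3$ for $v\in Q$ and $|s|>r_0$. Lemma 3 gives $\mathbb Ee^{2V_{r_0}}<\infty$.

The integral over $r_0<|s|\le r$ is independent of $V_r$, and its norm on $Q$ is at most $2$ with probability at least $1/2$. Hence $\mathbb Ee^{2V_r}\le2e^4\,\mathbb Ee^{2V_{r_0}}$ for all $r\ge r_0$.

Fix $\varepsilon>0$, and take $r$ so large that $\mathbb P(\Delta_r\le\varepsilon)\ge1/2$. Since $M_0^r$ is independent of $(\Delta_r,V_r)$, we have $\mathbb P(M_0^r>u)\le2\bar F(u-\varepsilon)$ for all $u$. The symmetric difference is contained in
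$$\{|M_0-u|\le\varepsilon\}\cup\{\Delta_r>\varepsilon,\ M_0^r+V_r>u\}.$$
By Lemma 1, the upper limit in $u$ is at most
$$e^\varepsilon-e^{-\varepsilon}+2e^\varepsilon\,\mathbb E[e^{V_r};\Delta_r>\varepsilon].$$
The last term tends to $0$ as $r\to\infty$, by the Cauchy–Schwarz inequality. Let $\varepsilon\to0$. ∎

As in [23], we count each cluster of exceedances through its last member in the lexicographic order $\prec$.

**Proof of Theorem 5.** Choose an integer $k\ge1$ such that $f(v-s)+f(v'-s)\le3/2$ for all $s$ whenever $|v-v'|_\infty\ge k$. For $|z|_\infty>k$, Lemma 3 gives $\mathbb Ee^{\theta(M_0+M_z)}<\infty$ for $0<\theta<2/3$. The same holds for $M_0^r+M_z^r$. Therefore
$$\{M_0>u,M_z>u\}\ \text{ and }\ \{M_0^r>u,M_z^r>u\}\ \text{ are negligible for }|z|_\infty>k.\tag{25}$$
Define
$$A_z=\{M_z>u,\ M_{z'}\le u\text{ for all }z'\succ z\text{ with }|z'-z|_\infty\le k\},\qquad\mu_0(u)=\mathbb P(A_0).$$

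Suppose that $M_0>u$. By (25), outside a negligible event there is no exceedance with $k<|z|_\infty\le2k$. Then $A_z$ occurs at the last exceedance with $|z|_\infty\le k$. Hence
$$\mu_0(u)\le\bar F(u)\le(1+o(1))(2k+1)^d\mu_0(u).$$

Next, $\mu_0(u)=\mathbb P(M(B\cup Q)>u)-\mathbb P(M(B)>u)$, where $B$ is the union of the cubes $z+Q$ with $z\succ0$ and $|z|_\infty\le k$. Both terms are $O(\mu_0(u))$ and belong to $\mathcal L(1)$ by Theorem 1. So $\mu_0\in\mathcal L(1)$, and in particular the constants $b_n$ exist. Under Assumption 2, Theorem 2 applied to both terms gives $\mu_0\sim\mu$.

Take $u=b_n+x$ and $Z_n=\{z\in\mathbb Z^d:z+Q\subseteq C_n\}$. Then $\#Z_n\,\mu_0(u)\to e^{-x}$ and $|C_n|\bar F(u)=O(1)$. Only $o(|C_n|)$ cubes lie within a fixed distance of $\partial C_n$. With probability tending to one, none of them contains an exceedance. Considering the last exceedance in $Z_n$, we obtain
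$$\mathbb P(M(C_n)\le u)=\mathbb P(\text{no }A_z\text{ with }z\in Z_n\text{ occurs})+o(1).$$

Define $A_z^r$ in the same way as $A_z$, using the variables $M_z^r$. By Lemma 10,
$$\lim_{r\to\infty}\limsup_{n\to\infty}\#Z_n\,\mathbb P(A_0\triangle A_0^r)=0.\tag{26}$$
The event $A_z^r$ is independent of the family of all $A_{z'}^r$ with $|z-z'|>r'=2r+2k\sqrt d$. The Chen–Stein bound [4, Theorem 1] therefore gives
$$\Big|\mathbb P(\text{no }A_z^r\text{ with }z\in Z_n\text{ occurs})-e^{-\#Z_n\mathbb P(A_0^r)}\Big|\le\#Z_n\Big(C_r\,\mathbb P(A_0^r)^2+\sum_{0<|z|\le r'}\mathbb P(A_0^r\cap A_z^r)\Big).$$
The intersection is empty for $0<|z|_\infty\le k$, and by (25) it is negligible otherwise. So the right side tends to $0$ for each large fixed $r$. Letting $r\to\infty$ and using (26), we conclude that $\mathbb P(M(C_n)\le b_n+x)\to\exp(-e^{-x})$. ∎
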